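\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\itshape}}
\makeatother
\numberwithin{equation}{section}
\newcommand\para{\subsection{\!\!\!}}
\newcommand*{\bQ}{\mathbb{Q}}
\newcommand*{\sA}{\mathscr{A}}
\newcommand*{\sB}{\mathscr{B}}
\newcommand*{\sC}{\mathscr{C}}
\newcommand*{\sJ}{\mathscr{J}}
\newcommand*{\sM}{\mathscr{M}}
\newcommand*{\sR}{\mathscr{R}}
\newcommand*{\sT}{\mathscr{T}}
\newcommand*{\tT}{\tilde{\mathscr{T}}}
\newcommand*{\fsl}{\mathfrak{sl}}
\newcommand*{\ep}{\varepsilon}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}

\begin{document}

\title[Top level and minimal generators]{The tautological ring of the universal Jacobian:\\ top level and minimal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

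\begin{abstract}
We prove that the tautological ring of the universal Jacobian over $\sM_{g,1}$ vanishes in Beauville levels above $2g-2$, and that level $2g-2$ is dual to level $0$. Yin predicted both statements from a Gorenstein property which is now known to fail in general. We deduce them in every genus from the $\fsl_2$-relations, so his conjecture that all relations are motivic holds from level $2g-2$ upwards. We also reduce his generators to a minimal set.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent In \cite{Yin}, Yin defined the tautological ring of the universal Jacobian, gave a finite list of generators, and showed that it governs the tautological rings of all symmetric powers of the universal curve. Here we determine which bidegrees this ring occupies and which of its generators are needed.

\subsection{Curve side} --- Let $\sC_{g,1}^n$ be the $n$-th power of the universal curve over $\sM_{g,1}$. By Looijenga \cite{Loo95} and Faber \cite{Fab97}, its tautological ring $\sR(\sC_{g,1}^n)$ vanishes above degree $g-1+n$ and is one-dimensional in that degree. By Morita \cite{Mor03} and Ionel \cite{Ion05}, the classes $\kappa_i$ with $i \leq g/3$ generate $\sR(\sM_g)$. These statements were parts of Faber's conjectures \cite{Fab99}. Another part, that $\sR(\sM_g)$ is Gorenstein, was recently disproved by Pixton for $g=25$ \cite{Pix26}.

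\subsection{Jacobian side} --- Let $\sJ_{g,1}$ be the universal Jacobian over $\sM_{g,1}$. Its tautological ring is bigraded: the piece $\sT_{(i,j)}(\sJ_{g,1})$ consists of the classes of codimension $(i+j)/2$ on which $[N]^*$ acts by $N^i$. We call $i$ the \emph{weight} and $j$ the \emph{level}. Theorem~1 of \cite{Yin} says that the ring is generated by $\psi$ and by classes $p_{i,j}$ with $0 \leq i \leq j+2 \leq 2g$, where $-p_{2,0}$ is the theta divisor $\theta$. It also gives the $\fsl_2$-action in these terms. Imposing the relations forced by this action produces an explicit ring $\tT$ and a surjection $\Theta \colon \tT \to \sT(\sJ_{g,1})$. Yin conjectures that $\Theta$ is bijective.

Looijenga's theorem and the Fourier transform bound the level by $2g-2+\min\{i,2g-i\}$ (see \cite{Yin}, Lemma~6.11), which allows levels up to $3g-2$. Yin observed that if $\sT(\sJ_{g,1})$ is Gorenstein, then it vanishes above level $2g-2$, and levels $j$ and $2g-2-j$ are dual (\cite{Yin}, Section~6.12). He verified the Gorenstein property by computer for $g \leq 7$. By Pixton's theorem and Theorem~3 of \cite{Yin}, it fails for $g=25$.

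\subsection{Main results} --- The predicted vanishing nevertheless holds in every genus, as does the duality between the two extreme levels.

\medskip
\noindent\textit{Theorem 1.} --- \textit{Let $g \geq 2$.}

(i) \ \textit{The rings $\tT$ and $\sT(\sJ_{g,1})$ vanish in all levels $j>2g-2$.}

(ii) \ \textit{In both rings, the classes $\theta^k\psi^{g-1}$ with $0 \leq k \leq g$ form a basis of level $2g-2$.}

(iii) \ \textit{We have $\sT_{(i,j)}(\sJ_{g,1}) \neq 0$ if and only if $0 \leq i \leq 2g$, $0 \leq j \leq 2g-2$ and $i+j$ is even.}
\medskip

Thus $\Theta$ is bijective in levels $j \geq 2g-2$. Level $0$ is $\bQ[\theta]/(\theta^{g+1})$, so it pairs perfectly with level $2g-2$. Since $\tT$ surjects onto the tautological ring of any relative Jacobian, the vanishing holds for every family of smooth pointed curves as in \cite{Yin}. The proof also restricts the lower levels; see Proposition~\ref{prop:few}.

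The next result is the sharp form of Yin's generation theorem. It retains about $g^2/12$ of his roughly $g^2$ generators.

\medskip
\noindent\textit{Theorem 2.} --- \textit{Let $g \geq 2$. The rings $\tT$ and $\sT(\sJ_{g,1})$ are generated by $\psi$ and the classes $p_{i,j}$ with $0<i+3j \leq 2g$. In characteristic $0$, this set of generators is minimal.}
\medskip

On the curve side, Theorem~1 halves the contribution of $n$ to Looijenga's bound for a natural family of classes. Let $x_0$ be the marked section and put
\[
\ell_{1,1}=[\Delta]-\mathrm{pr}_1^*[x_0]-\mathrm{pr}_2^*[x_0]-\psi \in \sR^1(\sC_{g,1}^2).
\]
This is the projector onto the degree one part of the motive of the curve. Let $\Pi$ be the correspondence on $\sC_{g,1}^n$ which applies it in every factor.

\medskip
\noindent\textit{Corollary 3.} --- \textit{The space of symmetric classes $\alpha \in \sR^d(\sC_{g,1}^n)$ with $\Pi\alpha=\alpha$ is zero for $d>g-1+n/2$, and has dimension at most one for $d=g-1+n/2$.}

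\para The use of $\fsl_2$ to produce relations is due to Polishchuk \cite{Pol05}, and Yin's formula for the action rests on \cite{Pol07}. Our main step is a change of generators, modelled on the Cole--Hopf substitution, which turns the lowering operator into a heat operator up to terms with fewer factors. The auxiliary classes $u_k$ used for this were suggested by the extra marked points with which Clader, Grushevsky, Janda and Zakharov \cite{CGJZ18} derive the vanishing theorems of Looijenga and Ionel from $\theta^{g+1}=0$. The generation statement in Theorem~2 extends Yin's argument for $i=0$ (\cite{Yin}, Proposition~6.6). Minimality comes from theorems of Kawazumi and Boldsen. Spaces like those in Corollary~3 are studied by Petersen, Tavakol and Yin \cite{PTY21}.

We fall short of the two statements one would most like to have. We do not prove that $\Theta$ is bijective in all levels, and we do not decide whether the Gorenstein property already fails for $g=8$.

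\subsection*{Conventions} --- Chow rings have rational coefficients, and the ground field is arbitrary unless stated otherwise. Throughout, $g \geq 2$. The basis $e,f,h$ of $\fsl_2$ satisfies $[e,f]=h$, $[h,e]=2e$ and $[h,f]=-2f$. References to \cite{Yin} follow the numbering of the 2014 preprint.

\section{The ring of motivic relations}

\noindent We recall the definition of $\tT$, rewrite the operator $f$ in a convenient notation, and list the facts about $\fsl_2$ that will be used.

\para Let $\sB$ be the polynomial ring over $\bQ$ in $\psi$ and the variables $p_{i,j}$, where $j \geq 0$, $0 \leq i \leq j+2$, $i+j$ is even and $(i,j) \neq (0,0)$. Put $p_{0,0}=g$, and $p_{i,j}=0$ if $i<0$ or $j<0$. The variable $p_{i,j}$ has weight $i$ and level $j$, and $\psi$ has weight $0$ and level $2$. Let $e$ be multiplication by $p_{2,0}$; we also write $e$ for $p_{2,0}$ itself. Let $h$ act by $i-g$ in weight $i$, and put
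\begin{equation} \label{eq:f}
\begin{split}
f=\frac12\sum_{i,j,k,l}\Big(\psi p_{i-1,j-1}p_{k-1,l-1}&-\binom{i+k-2}{i-1}p_{i+k-2,j+l}\Big)\partial_{p_{i,j}}\partial_{p_{k,l}}\\
&+\sum_{i,j}p_{i-2,j}\partial_{p_{i,j}}.
\end{split}
\end{equation}
This defines a $\bQ[\psi]$-linear action of $\fsl_2$ which preserves the level.

Let $\sA$ be obtained from $\sB$ by setting $p_{i,j}=0$ for $j>2g-2$. The same formulae, in the remaining variables, define an action on $\sA$. The ring $\tT$ is the quotient of $\sA$ by the smallest $f$-stable ideal containing everything of weight greater than $2g$. It maps equivariantly onto $\sT(\sJ_{g,1})$ (\cite{Yin}, Theorem~3.5 and Sections~6.2--6.4). We write $T_j$ for the level $j$ part of $\tT$, which is a finite-dimensional $\fsl_2$-module.

\para \label{sec:adm} The truncation requires a little care. Call a level $j$ \emph{admissible} if the surjection $\sB \to \tT$ commutes with $f$ in level $j$. Suppose a monomial contains a variable of level greater than $2g-2$. By \eqref{eq:f}, each term of its image under $f$ either contains such a variable or is divisible by some $\psi p_{i,2g-2}$. The latter product has level $2g$. Hence all levels $j \leq 2g-1$ are admissible, and all levels are admissible once we know that $\psi T_{2g-2}=0$.

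\subsection{Brackets} --- Define a $\bQ[\psi]$-linear map $[\,\cdot\,] \colon \bQ[\psi,x,\eta] \to \sB$ by
\[
[x^a\eta^b]=a!\,p_{a,a+2b-2}.
\]
Thus $[1]=[x]=0$, $[\eta]=g$ and $[x^2]=2e$. A prime denotes $\partial/\partial x$, and $\varphi(0)$ denotes the value of $\varphi$ at $x=\eta=0$. Let $\Gamma(a,b)=f(ab)-af(b)-bf(a)$, which is a derivation in each argument. Then
\begin{equation} \label{eq:gamma}
\begin{split}
f[\varphi]&=[\eta\varphi''],\\
\Gamma([\varphi],[\chi])&=\psi[\varphi'][\chi']+\varphi'(0)[\chi']+\chi'(0)[\varphi']-[\varphi'\chi'].
\end{split}
\end{equation}
Indeed, for monomials in $x,\eta$ other than $1,x,\eta$ this is \eqref{eq:f}. If $\varphi$ is one of these three, both sides of both identities vanish.

\subsection{Lemma} \label{lem:sl2} --- \textit{Let $V,V'$ be finite-dimensional $\fsl_2$-modules, and let $\alpha \colon V \to V'$ be a linear map which shifts the eigenvalues of $h$ by $m$.}

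(i) \ \textit{Suppose $\alpha$ commutes with $f$. If $m>0$ then $\alpha=0$, and if $m=0$ then $\alpha$ is equivariant.}

(ii) \ \textit{If $\alpha$ commutes with $e$ and $\alpha=f\beta-\beta f$ for a linear map $\beta$, then $\alpha=0$.}

(iii) \ \textit{The eigenvalues of $fe$ on $V$ are non-negative.}

\begin{proof}
In a finite-dimensional module, the eigenvalues of $h$ on $\ker f$ are non-positive, the vectors in $\ker f \cap \ker h$ are invariant, and $\ker e \cap \operatorname{im} f=0$. Apply this to $\operatorname{Hom}(V,V')$ to get (i) and (ii). Part (iii) is checked on irreducible modules.
\end{proof}

\section{Linearizing the lowering operator}

\noindent We introduce generating series on which $f$ acts, up to terms with fewer brackets, by a heat operator. Their coefficients give a filtration of $\sB$ whose graded pieces are easy to control.

\para Put $\hbar=\eta-\psi/2$, so that $[\hbar]=g$ and $\hbar(0)=-\psi/2$. Let $A$ and $\varphi_1,\ldots,\varphi_n$ be polynomials in $\psi,x,\hbar$ depending on some formal parameters, with $A \equiv 1$ modulo the parameters. Define power series with coefficients in $\sB$ by
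\[
E(A)=A(0)\exp\big({-2}[\hbar\log A]\big), \qquad
G(A;\varphi_1,\ldots,\varphi_n)=E(A)\prod_{r=1}^n[\varphi_r/A].
\]
Multiplying $A$ by a scalar series $c \equiv 1$ multiplies $G$ by $c^{-\nu}$, where $\nu=2g-1+n$.

Let $HG$ be the derivative of $G$ when $A$ and the $\varphi_r$ vary in the directions $\hbar A''$ and $\hbar\varphi_r''$. Let $S^kG$ be the $k$-th derivative at $s=0$ when $x$ is replaced by $x+s$ in $A$ and in all $\varphi_r$. We abbreviate
\[
a=\log A, \qquad \Phi=-2\hbar a, \qquad \chi_r=\varphi_r/A,
\]
and note that
\begin{equation} \label{eq:SE}
[\Phi']E=SE-a'(0)E.
\end{equation}

\subsection{Lemma} \label{lem:heat} --- \textit{We have}
\begin{equation} \label{eq:heat}
\begin{split}
fG=HG+\frac{\psi}{2}S^2G&+\sum_r\chi_r'(0)[\Phi']E\prod_{k \neq r}[\chi_k]\\
&-\sum_{r<s}E\,\big[(\chi_r'-\chi_r'(0))(\chi_s'-\chi_s'(0))\big]\prod_{k \neq r,s}[\chi_k].
\end{split}
\end{equation}

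\begin{proof}
Both $f$ and $H+\frac{\psi}{2}S^2$ obey a second order Leibniz rule, so we compare the terms involving one or two factors of $G$. Since $\Phi'(0)=\psi a'(0)$, formula \eqref{eq:gamma} gives
\[
fE/E=\big[\hbar\Phi''-\tfrac12\Phi'^2\big]+\tfrac{\psi}{2}\big([\Phi'']+[\Phi']^2+2a'(0)[\Phi']\big).
\]
On the other hand $A''/A=a''+a'^2$, so that
\begin{align*}
HE/E&=\big[\hbar\Phi''-\tfrac12\Phi'^2\big]-\tfrac{\psi}{2}\big(a''(0)+a'(0)^2\big),\\
S^2E/E&=\big([\Phi']+a'(0)\big)^2+[\Phi'']+a''(0).
\end{align*}
Hence $fE=HE+\frac{\psi}{2}S^2E$. For $\chi=\varphi/A$, formulae \eqref{eq:gamma} and \eqref{eq:SE} give
\[
Ef[\chi]+\Gamma(E,[\chi])=E[\hbar\chi''-\Phi'\chi']+\tfrac{\psi}{2}E[\chi'']+\psi(SE)[\chi']+\chi'(0)[\Phi']E.
\]
Here $\hbar\chi''-\Phi'\chi'=\hbar\varphi''/A-\hbar\varphi A''/A^2$ is the variation of $\chi$ that occurs in $H$. So only the last term is not accounted for by $H+\frac{\psi}{2}S^2$. Finally, $\Gamma([\chi_r],[\chi_s])-\psi[\chi_r'][\chi_s']$ is minus the bracket in the last sum of \eqref{eq:heat}.
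\end{proof}

\para Consider the ring and the operator
\[
R_n=\bQ[y_0,\ldots,y_n,\hbar_0,\ldots,\hbar_n], \qquad D=\sum_{r=0}^n\hbar_r\partial_r^2,
\]
where $\partial_r=\partial/\partial y_r$. We identify $\hbar_0$ with $\psi/2$, and put $x_r=y_0+y_r$ for $r \geq 1$. Define a $\bQ[\psi]$-linear map $\la\,\cdot\,\ra_n \colon R_n \to \sB$ by
\begin{equation} \label{eq:def}
G(c+\ep x;\varphi_1,\ldots,\varphi_n)=\Big\la(c+\ep y_0)^{-\nu}\prod_{r=1}^n\varphi_r(x_r,\hbar_r)\Big\ra_n.
\end{equation}
For $c=1$ this is a definition, by comparing powers of $\ep$. For general $c$ it then holds by homogeneity. We set
\[
u_k=\la y_0^k\ra_0, \qquad v_k=\la y_0^k\ra_1, \qquad \gamma_k=\frac{2g-1}{2g-1+k}.
\]
So the $u_k$ are normalized coefficients of $E$, and the $v_k$ of $E\,[1/A]$, for $A=1+\ep x$. From now on we write $p=[x^3]=6p_{3,1}$ and $q=[\hbar x]=p_{1,1}$. The first values are
\begin{equation} \label{eq:small}
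\begin{gathered}
u_0=1, \qquad u_1=\frac{2q}{2g-1}, \qquad v_0=v_1=0,\\
v_2 \in \bQ e, \qquad v_3=\frac{3\big(p+2(2g-1)eu_1\big)}{2g(g+1)(2g+1)}.
\end{gathered}
\end{equation}

Let $N_n \subset \sB$ be the $\bQ[\psi]$-span of the products of one $u_k$ with at most $n$ brackets, and let $N_{-1}=0$. These subspaces exhaust $\sB$.

\subsection{Proposition} \label{prop:lin} --- (i) \ \textit{We have $N_n=\la R_n\ra_n+N_{n-1}$.}

(ii) \ \textit{For $P \in R_n$ we have $f\la P\ra_n \equiv \la DP\ra_n$ modulo $N_{n-1}$.}

(iii) \ \textit{For $W \in R_0$ and any polynomial $\chi$ we have}
\[
[\chi]\,\la W\ra_0=\Big\la\chi(x_1,\hbar_1)\Big(W-\frac{y_1\partial_0W}{2g-1}\Big)\Big\ra_1.
\]

(iv) \ \textit{For $0 \leq 2m \leq k$, the element $f^mv_k$ is a non-zero rational multiple of}
\[
\psi^mv_{k-2m}+(\gamma_{k-2m}-\gamma_k)\psi^{m-1}u_{k-2m}.
\]

\begin{proof}
Take $A=1+\ep x$. The coefficient of $\ep^k$ in $G$ is $\binom{1-2g}{k}u_k\prod[\varphi_r]$ plus products of $n$ brackets with some $u_l$, $l<k$. Induction on $k$ gives (i).

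Since $A''=0$, the operator $H$ corresponds in \eqref{eq:def} to $\sum_{r \geq 1}\hbar_r\partial_r^2$. Replacing $x$ by $x+s$ adds $s$ to $y_0$ and to every $x_r$, so $S$ corresponds to $\partial_0$. In particular the coefficients of $SE$ lie in $N_0$. By \eqref{eq:SE}, the coefficients of the two sums in \eqref{eq:heat} lie in $N_{n-1}$. This proves (ii).

For (iii), use $E\,[\chi]=G(A;\chi A)$ and
\[
(1+\ep y_0)^{-2g}(1+\ep x_1)=\Big(1-\frac{y_1\partial_0}{2g-1}\Big)(1+\ep y_0)^{1-2g}.
\]

For (iv), take $n=1$ and $\varphi_1=1$. We have $SE=-\ep(2g-1+\ep\partial_\ep)E$, so the error term in \eqref{eq:heat} is $-\ep(SE-\ep E)=\ep^2(2g+\ep\partial_\ep)E$. Comparing coefficients gives
\begin{equation} \label{eq:rec}
fv_k=\binom k2\big(\psi v_{k-2}+(\gamma_{k-2}-\gamma_k)u_{k-2}\big), \qquad fu_k=\binom k2\psi u_{k-2},
\end{equation}
the second identity being (ii) for $n=0$. Now iterate.
\end{proof}

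\subsection{Blocks} \label{sec:blocks} --- For $d=(d_0,\ldots,d_n)$, let $V_d \subset R_n$ be the span of the monomials $\prod y_r^{a_r}\hbar_r^{b_r}$ with $a_r+2b_r=d_r$ for all $r$. We call $V_d$ a \emph{block}. Write $d_r=2m_r+\delta_r$ with $\delta_r \in \{0,1\}$. The assignment
\begin{equation} \label{eq:model}
\frac{y_r^{2k+\delta_r}\hbar_r^b}{(2k+\delta_r)!} \longmapsto \frac{X_r^kY_r^b}{k!}
\end{equation}
identifies $V_d$ with the polynomials that are homogeneous of degree $m_r$ in each pair $(X_r,Y_r)$. It takes $D$ to $\sum Y_r\partial_{X_r}$. So $V_d$ is an $\fsl_2$-module with $f=D$ and $e=\sum X_r\partial_{Y_r}$. On polynomials of total degree $i$ in the $y_r$, the operator $h$ acts by $i-c(d)$, where
\[
c(d)=\sum_{r=0}^n\lceil d_r/2\rceil.
\]
The image of such a polynomial under $\la\,\cdot\,\ra_n$ has weight $i$ and level $\sum d_r-2n$. Hence $\la\,\cdot\,\ra_n$ shifts the eigenvalues of $h$ on $V_d$ by $c(d)-g$.

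\section{Products with few factors}

\noindent We show that a class of high level can be written with few brackets. This already gives the vanishing in level $2g-1$.

\para Fix an admissible level $j$. Let $M_n \subset T_j$ be the image of the level $j$ part of $\bQ[e]N_n$. It is an $\fsl_2$-submodule by Proposition~\ref{prop:lin}. For each block of level $j$, the map
\begin{equation} \label{eq:blockmap}
\la\,\cdot\,\ra_n \colon V_d \to T_j/M_{n-1}
\end{equation}
commutes with $f$. By Lemma~\ref{lem:sl2}~(i), it is \emph{zero if $c(d)>g$, and equivariant if $c(d)=g$}.

\subsection{Proposition} \label{prop:few} --- \textit{Let $j$ be admissible. If $j>2g$ then $T_j=0$. If $j \leq 2g$ then $T_j=M_n$ for $n=\lfloor g-j/2\rfloor$. In other words, $T_j$ is spanned by products of an element $\theta^a\psi^bu_k$ with at most $g-j/2$ of the generators $p_{i,l}$.}

\begin{proof}
A block of level $j$ in $R_n$ has $c(d) \geq j/2+n$. Thus $M_n=M_{n-1}$ whenever $n>g-j/2$.
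\end{proof}

\subsection{Proposition} \label{prop:M0} --- \textit{We have $T_{2g-1}=0$. In level $2g-2$ we have $T_{2g-2}=M_1$ and $M_0=\bQ[e]\psi^{g-1}$.}

\begin{proof}
In level $2g-1$ we have $T_{2g-1}=M_0$, which is an equivariant image of the irreducible module $V_{(2g-1)}$. Its lowest weight line maps to $\bQ\psi^{g-1}u_1$. The element $v_{2g+1}$ has weight $2g+1$, so it vanishes in $\tT$. Applying $f^g$ and Proposition~\ref{prop:lin}~(iv), we get $\psi^{g-1}u_1=0$. Hence $T_{2g-1}=0$.

In level $2g-2$, the first assertion is Proposition~\ref{prop:few}. Let $I \subset T_{2g-2}$ be the sum of the irreducible submodules of dimension $g+1$. It contains everything of weight $0$ or $2g$, and in particular $\psi^{g-1}$ and $v_{2g}$. Proposition~\ref{prop:lin}~(iv) for $f^{g-1}v_{2g}$, together with $v_2 \in \bQ e$, gives $\psi^{g-2}u_2 \in I$. This element is a non-zero multiple of $f^{g-2}u_{2g-2}$. On $T_{2g-2}/I$, the operator $f^{g-2}$ is injective on the eigenspace $h=g-2$. So $u_{2g-2} \in I$.

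By \eqref{eq:rec}, the element $u_{2g-2}$ generates $M_0$, and hence $M_0 \subset I$. Therefore $M_0$ is generated under $e$ by its part of weight $0$, which is $\bQ\psi^{g-1}$.
\end{proof}

\section{The top level}

\noindent We prove that $M_1=M_0$ in level $2g-2$. The additional relations come from multiplication by the level one class $p$. Throughout this section the $M_n$ are taken in level $2g-2$, and $\la\,\cdot\,\ra$ means $\la\,\cdot\,\ra_1$.

\para \label{sec:low} The quotient $T_{2g-2}/M_0$ is the sum of the images of the blocks $V_{(d_0,d_1)}$ with $d_0+d_1=2g$. By \eqref{eq:blockmap}, a block with odd entries maps to zero, and a block with even entries maps equivariantly.

The blocks with $d_1=0$ and $d_1=2$ also map to zero. The first is irreducible, and $\la\hbar_0^g\ra=\hbar_0^g[1]=0$. The second is generated under $e$ by the vectors $W\hbar_1$ with $W \in R_0$. Their images lie in $N_0$, because for $A=c+\ep x$ we have $2E\,[\hbar/A]=E/c-\partial_cE$.

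Let $N' \subset \sB$ be the sum of $N_0$ and the images of all blocks with $d_1 \leq 4$. Let $M' \subset T_{2g-2}$ be the submodule generated by its part of level $2g-2$. Then $M'/M_0$ is the image of $V_{(2g-4,4)}$. We show first that $T_{2g-2}=M'$, and then that $M'=M_0$.

\subsection{Varying $A$} --- For $w$ in the span of $1,x,x^2,\hbar$, define $\la\,\cdot\,\ra^+$ by
\[
\frac{d}{dt}\Big|_{t=0}G(c+\ep x+tw;\varphi)=-2g\,\big\la(c+\ep y_0)^{-2g-1}\varphi(x_1,\hbar_1)\,w(x_2,\hbar_2)\big\ra^+.
\]
As in \eqref{eq:def}, this is a $\bQ[\psi]$-linear map to $\sB$. It is defined on the blocks of $R_2$ with $d_2 \leq 2$. It takes the degree in the $y_r$ to the weight, and takes $V_d$ to level $d_0+d_1+d_2-2$. For $w=1$ and $w=x$ the derivative is $\partial_c$ and $\partial_\ep$ respectively, so
\begin{equation} \label{eq:plus0}
\la P\ra^+=\la P\ra, \qquad \la y_2P\ra^+=0 \qquad \text{for } P \in R_1.
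\end{equation}
Moreover,
\begin{equation} \label{eq:plus1}
f\la P\ra^+ \equiv \la DP\ra^+ \quad \text{modulo } N'.
\end{equation}
To see this, differentiate \eqref{eq:heat} for $n=1$ with respect to $t$. Now $H$ corresponds to $\hbar_1\partial_1^2+\hbar_2\partial_2^2$, and $S$ to $\partial_0$. By \eqref{eq:SE}, the error term is a combination of $E$, $SE$ and their $t$-derivatives, with coefficients in $\bQ[\psi][[\ep]]$. At $t=0$ we have
\[
\partial_tE=w(0)E/c-2E\,[\hbar w/A].
\]
The coefficients of this series lie in $N'$. So do those of $\partial_tSE$, because the span of $1,x,x^2,\hbar$ is stable under translation of $x$.

\subsection{Lemma} \label{lem:comm} --- \textit{Put $L_0=y_0(y_0\partial_0+2y_1\partial_1+1-2g)$ and $L_1=y_1(y_1\partial_1+1)$. For $P \in R_1$ we have, modulo $eN_0$,}
\[
f\big(p\la P\ra\big)-pf\la P\ra \equiv 6e\la\psi\partial_0P\ra-3\la(L_0+L_1)P\ra-6\la y_2^2(\partial_0-\partial_1)P\ra^+.
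\]

\begin{proof}
Let $G=G(A;\varphi)$ with $A=1+\ep x$, and $\chi=\varphi/A$. Write $\delta_1G$ for the derivative of $G$ in the direction $(x^2A',x^2\varphi')$, and $\delta_2G$ for its derivative in the direction $(xA,x\varphi)$. Then $\delta_2G=-2qG$, and \eqref{eq:gamma} gives
\[
f(pG)-pfG=6qG+\Gamma(p,G)=6e\psi\,SG+6e\chi'(0)E-3(\delta_1+\delta_2)G.
\]
The middle term on the right has coefficients in $eN_0$.

In $\delta_1+\delta_2$ the variation of $A$ is $w=x+2\ep x^2$. Substitute $x_2=y_0+y_2$ in $w(x_2)$ and drop the term linear in $y_2$, as \eqref{eq:plus0} allows. What remains of $-2g(1+\ep y_0)^{-2g-1}w(x_2)$ is
\[
\big({-2g}y_0+(y_0^2+2y_2^2)\partial_*\big)(1+\ep y_0)^{-2g},
\]
where $\partial_*=\partial_0-\partial_1$ is the derivative in $y_0$ with $x_1$ held fixed. The variation of $\varphi$ contributes the operator $x_1^2\partial_1+x_1$. Finally,
\[
-2gy_0+y_0^2\partial_*+x_1^2\partial_1+x_1=L_0+L_1. \qedhere
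\]
\end{proof}

\subsection{Proposition} \label{prop:reduce} --- \textit{We have $T_{2g-2}=M'$.}

\begin{proof}
Put $Q=T_{2g-2}/M'$. Let $k+m=g-1$ with $k \geq 0$ and $m \geq 2$. By induction on $m$, we may assume that $V_{(2k+2,2m)}$ maps to zero in $Q$. We must show that the equivariant map $\alpha \colon V_{(2k,2m+2)} \to Q$ is zero.

Let $U=V_{(2k+1,2m+1)}$, and define
\[
\beta \colon U \to Q, \qquad \beta(Z)=p\,\la(\partial_0+\partial_1)Z\ra.
\]
Proposition~\ref{prop:lin}~(iii) shows that $pN_0 \subset N'$. By part~(ii) of the same proposition, $(f\beta-\beta f)(Z)$ is therefore given by Lemma~\ref{lem:comm} with $P=(\partial_0+\partial_1)Z$. We go through the terms.

The last one involves $y_2^2(\partial_0^2-\partial_1^2)Z$. This lies in a sum of blocks $V_{(d_0,d_1,2)}$ with $d_0,d_1$ odd and $d_0+d_1=2g-2$. They have $c(d)=g+1$, so they map to zero in $Q$ by \eqref{eq:plus1} and Lemma~\ref{lem:sl2}~(i). The polynomials $\psi\partial_0^2Z$, $L_0\partial_0Z$ and $L_1\partial_1Z$ lie in $U$, which maps to zero by Section~\ref{sec:low}. The polynomials $\psi\partial_0\partial_1Z$ and $L_0\partial_1Z$ lie in $V_{(2k+2,2m)}$. Only one term survives:
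\[
f\beta-\beta f=-3\,\alpha \circ L_1\partial_0.
\]

In the model \eqref{eq:model}, the map $L_1\partial_0$ is $4X_1(X_1\partial_{X_1}+1)$. On polynomials of degree $m$ in $(X_1,Y_1)$, the commutator of $f$ with $X_1^2\partial_{Y_1}$ is $X_1(2m-3X_1\partial_{X_1})$. Hence
\[
4(2m+3)\,\alpha \circ X_1=f\beta'-\beta'f, \qquad \text{where } \beta'=4\,\alpha \circ X_1^2\partial_{Y_1}-\beta.
\]
The map $\alpha \circ X_1$ commutes with $e$, so it vanishes by Lemma~\ref{lem:sl2}~(ii). Its commutator with $f$ is $\alpha \circ Y_1$, which then vanishes too. Since $X_1U+Y_1U=V_{(2k,2m+2)}$, we conclude that $\alpha=0$.
\end{proof}

\subsection{Proposition} \label{prop:top} --- \textit{We have $M'=M_0$. Hence $T_{2g-2}=\bQ[e]\psi^{g-1}$.}

\begin{proof}
We first derive a relation in level $2g-3$. For $g=2$, terms with a factor $g-2$ are to be omitted. By Proposition~\ref{prop:lin}~(iv), the element
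\[
z=\psi^{g-2}v_3+\frac{g-2}{2g+2}\psi^{g-3}u_3
\]
is a multiple of $f^{g-2}v_{2g-1}$. In $\tT$, the element $v_{2g-1}$ is killed by $e$ and has eigenvalue $g-1$ under $h$. Therefore $efz=(g-1)z$. By \eqref{eq:rec} we have $fz=\frac{3(g-1)}{2g}\psi^{g-2}u_1$. Inserting the value of $v_3$ from \eqref{eq:small}, we find
\begin{equation} \label{eq:rel}
\psi^{g-2}p=-\tfrac13g(g-2)(2g+1)\,\psi^{g-3}u_3+(2g^2-g+3)\,e\psi^{g-2}u_1.
\end{equation}

Now work in $T_{2g-2}/M_0$, and put $v=\la\psi^{g-2}y_1^4\ra$. The vector $Y_0^{g-2}X_1^2$ generates $V_{(2g-4,4)}$, so it suffices to prove $v=0$. Since the block maps equivariantly, the model \eqref{eq:model} gives
\[
ev=(g-2)\la\psi^{g-3}y_0^2y_1^4\ra.
\]
The blocks with $d_1 \leq 3$ map to zero, so Proposition~\ref{prop:lin}~(iii) gives
\[
\psi^{g-2}[x^4]=v, \qquad p\,\la W\ra_0=-\frac{\la y_1^4\partial_0W\ra}{2g-1} \quad \text{for } W \in V_{(2g-3)}.
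\]
In particular $\psi^{g-2}pq=-v/2$. Multiplying \eqref{eq:rel} by $p$, we obtain
\[
\psi^{g-2}p^2=\frac{g(2g+1)-(2g^2-g+3)}{2g-1}\,ev=\frac{2g-3}{2g-1}\,ev.
\]
On the other hand, \eqref{eq:gamma} gives $f(p^2)=12pq+36\psi e^2-9[x^4]$, and hence $f(\psi^{g-2}p^2)=-15v$. Comparing the two results,
\[
fe\,v=-\frac{15(2g-1)}{2g-3}\,v.
\]
By Lemma~\ref{lem:sl2}~(iii) we have $v=0$. The last assertion follows from Propositions~\ref{prop:M0} and~\ref{prop:reduce}.
\end{proof}

\section{Proofs of the main results}

\noindent We assemble the preceding results, determine the minimal generators, and return to the curve side.

\subsection{Proof of Theorem~\textup{1}} --- Formula \eqref{eq:f} gives
\begin{equation} \label{eq:two}
f(p_{1,1}^2)=g^2\psi-p_{0,2}, \qquad f^3(p_{3,1}^2)=(6g^2-2g)\psi-10p_{0,2}.
\end{equation}
Since $T_{2g-1}=0$, the element $\psi^{g-1}$ annihilates $p_{1,1}$ and $p_{3,1}$ in $\tT$. As $f$ is $\bQ[\psi]$-linear, it also annihilates
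\[
10f(p_{1,1}^2)-f^3(p_{3,1}^2)=2g(2g+1)\psi.
\]
Thus $\psi^g=0$, and Proposition~\ref{prop:top} gives $\psi T_{2g-2}=0$. By Section~\ref{sec:adm}, all levels are admissible. Proposition~\ref{prop:few} now gives $T_j=0$ for $j>2g$. It also shows that $T_{2g}$ is an equivariant image of the irreducible module $V_{(2g)}$, whose lowest weight line maps to $\bQ\psi^g=0$. This proves (i).

We have $\sT_{(0,2g-2)}(\sJ_{g,1})=\sR^{g-1}(\sM_{g,1})$ by \cite{Yin}, Corollary~3.8, and this space is non-zero by \cite{Fab97}. By Proposition~\ref{prop:top} it is spanned by $\psi^{g-1}$. This class is killed by $f$ and has eigenvalue $-g$ under $h$. So $e^k\psi^{g-1} \neq 0$ exactly for $0 \leq k \leq g$, which proves (ii).

In (iii), necessity follows from (i). For even $i$ and $j$, the class $e^{i/2}\psi^{j/2}$ is non-zero by (ii). For odd $i$ and $j$, the same $\fsl_2$-argument reduces us to showing $\psi^{g-2}p_{1,1} \neq 0$. We have $p_{0,2}=g\psi+\kappa_1/4$ by \cite{Yin}, Corollary~3.8. Faber's intersection number formula (\cite{Fab99}; proved in \cite{GP98} and \cite{Giv01}) gives
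\[
\kappa_1\kappa_{g-3}=\tfrac43g(g-2)\kappa_{g-2} \quad \text{on } \sM_g.
\]
Push-forward to $\sM_g$ is injective on $\bQ\psi^{g-1}$, so $\kappa_1\psi^{g-2}=\frac43g(g-2)\psi^{g-1}$. Then \eqref{eq:two} yields
\[
f(\psi^{g-2}p_{1,1}^2)=\tfrac13g(2g-1)\psi^{g-1} \neq 0,
\]
as required. \qed

\subsection{Proof of Theorem~\textup{2}} --- Let $p_{i,j}$ be a generator with $i+3j>2g$. Then $j \geq 1$, so $i \leq j+2 \leq 3j$. Consider the weight $i$ element
\[
z=f^{(3j-i)/2}(p_{3,1}^j).
\]
An irreducible submodule of $T_j$ with lowest weight $i$ has highest weight $2g-i<3j$. So $p_{3,1}^j$ has no component in such submodules, and $z \in eT_j$.

Now compute $z$ from \eqref{eq:f} modulo $\psi$. Each application of $f$ either lowers the weight of one factor, with a positive coefficient, or merges two factors, with a negative coefficient. No factor of level $0$ appears. Every contribution to the coefficient of $p_{i,j}$ involves exactly $j-1$ mergers, so all contributions have the same sign. There is at least one: merge all factors into $p_{j+2,j}$, and then lower the weight. Hence $p_{i,j}$ is a linear combination of $\psi$ and of products of two or more generators. Induction on the codimension proves generation.

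For minimality we may work over $\mathbb{C}$. Restrict the cycle classes to the circle bundle of $\psi$ over $\sM_{g,1}$. This is a classifying space for the mapping class group $\Gamma_g^1$ of a surface with one boundary component. Let $V$ be the first rational cohomology group of the surface. We obtain a homomorphism of bigraded rings
\[
\sT(\sJ_{g,1})/(\psi) \to \bigoplus_{i,j}H^j(\Gamma_g^1,\Lambda^iV).
\]
Let $\ell$ be the Poincar\'e class on the product of the curve and its Jacobian, let $K$ be the relative canonical class, and let $b=(j-i+2)/2$. By \cite{Yin}, Sections~3.3 and~3.6, the class $i!\,p_{i,j}$ is the integral of $\ell^i(K/2+[x_0]+\psi/2)^b$ along the curve. Along $x_0$ the class $\ell$ vanishes, while $K$ and $[x_0]$ restrict to $\pm\psi$. So for $(i,j) \neq (0,0)$, the image of $p_{i,j}$ is a non-zero multiple of the integral of $\ell^iK^b$.

These integrals are Kawazumi's twisted Morita--Mumford classes. They are algebraically independent in the stable cohomology \cite{Kaw98}. By Boldsen \cite{Bol12}, the stabilization map on $H_j(\Gamma_g^1,\Lambda^iV)$ is surjective for $2g \geq 3j+i$, so the stable cohomology injects into $H^j(\Gamma_g^1,\Lambda^iV)$ in this range. Therefore, for $0<i+3j \leq 2g$, the class $p_{i,j}$ is not a polynomial in the other generators. Finally, $\psi$ is non-zero, and the only other monomial of its bidegree is $p_{0,2}$. When $p_{0,2}$ is on our list, it is non-zero modulo $\psi$. So $\psi$ cannot be omitted either. \qed

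\subsection{Proof of Corollary~\textup{3}} --- Let $\phi_n \colon \sC_{g,1}^n \to \sJ_{g,1}$ be the Abel--Jacobi map. Given $\alpha$, let $\beta$ be the component of codimension $d$ of the Fourier transform of $\phi_{n,*}\alpha$. It is tautological by \cite{Yin}, Proposition~5.6. It comes from the $n$-th power of the Poincar\'e class, so $\beta \in \sT_{(n,2d-n)}(\sJ_{g,1})$.

The Poincar\'e class pulls back to $\sum_{r,s}\ell^{(r,s)}$ on $\sC_{g,1}^{2n}$, where $\ell^{(r,s)}$ is the class $\ell_{1,1}$ on the factors $r$ and $n+s$ (\cite{Yin}, Section~4). Hence $\phi_n^*\beta$ is the image of $\alpha$ under the correspondence $(\sum\ell^{(r,s)})^n/n!$.

Both push-forwards of $\ell_{1,1}$ vanish. So a monomial missing some index $r$ kills $\alpha=\Pi\alpha$, and a monomial missing some index $s$ has image in the kernel of $\Pi$. The remaining monomials correspond to permutations. Since $\alpha$ is symmetric, we get $\Pi\phi_n^*\beta=n!\,\alpha$. Thus $\alpha \mapsto \beta$ is injective, and the corollary follows from Theorem~1. \qed

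\end{document}
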